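# The complexity of tree automata with global constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barguñó, Creus, Godoy, Jacquemard and Vacher proved that emptiness is decidable for tree automata with global equality and disequality constraints, and asked for its complexity. We answer this question for all three main classes. Nonemptiness is NEXPTIME-complete for TAGED, TOWER-complete once key constraints are allowed (TAG), and ACKERMANN-complete once tests between brothers and flat theories are also allowed (TABG).

## 1. Introduction

A global constraint $q\approx q'$ (or $q\not\approx q'$) requires the subterms at any two distinct positions with states $q$ and $q'$ to be equal (or different). The constraint $q\not\approx q$ is called a *key*. We consider three classes of automata.

- **TAGED** [7] have a conjunction of such atoms, without keys.
- **TAG** [1] have an arbitrary Boolean combination of atoms.
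- **TABG** [1] also have the tests between brothers of Bogaert and Tison [2], and compare terms modulo a flat equational theory.

**Previous results.** Filiot, Talbot and Tison [7] proved EXPTIME-completeness for TAGED with only equalities, and a NEXPTIME upper bound for TAGED with only disequalities. Creus, Gascón and Godoy [5] gave a triply exponential algorithm for conjunctions of disequalities that form a reflexive relation. Héam, Hugot and Kouchnarenko [8] proved that emptiness is NP-hard with a single key.

For the three full classes, decidability was proved in [1] by Higman's lemma, with no explicit bound. The precise complexity is the first open problem of [1]. To my knowledge, the best lower bound for each of the three classes was EXPTIME, and no primitive recursive upper bound had been published for TAG.

**Theorem 1.** *With the signature part of the input, nonemptiness has the following complexity.*

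1. *For TABG it is ACKERMANN-complete. Hardness holds with the empty theory and a single key as the whole global constraint.*
2. *For TAG it is TOWER-complete. Hardness holds for a conjunction of equality atoms and one key. For conjunctions with a fixed number of equality atoms and any number of disequality atoms, the problem is elementary.*
3. *For TAGED it is NEXPTIME-complete. Hardness holds with equality atoms and one disequality atom. The upper bound also holds with tests between brothers.*

In particular, TABG emptiness has no primitive recursive algorithm, and TAG emptiness has no elementary one. Section 8 extends the results to counting constraints, unranked trees and a monadic logic with subtree comparisons.

**Method.** The upper bounds rest on one structural fact: the graph of distinct subterms of a smallest accepting run has few independent branchings. A family of $\nu$ branchings can be recombined in about $\nu^2$ ways, and we show that only linearly many recombinations already occur. One new subterm makes all terms above it new, so pumping above it cannot violate a disequality. It follows that the graph consists of few unbranched chains, each of which is bounded by Dickson's lemma.

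In the two nonelementary lower bounds, different runs on copies of one term act as tokens. A key allows at most one token to pass through any given place.

## 2. Definitions

A *flat theory* $E$ is a finite set of equations whose two sides have the same variables and the same height, which is at most 1. Constants and variables have height 0.

A TABG consists of a ranked signature, a flat theory $E$, a set $Q$ of states, final states, rules, and a global constraint. We write rules top-down, as $q\to f(q_1,\dots,q_m)$. A rule may carry *brother tests* $i\approx j$ or $i\not\approx j$, which compare the $i$-th and $j$-th arguments modulo $E$.

A *local run* is a term whose positions are labelled by states in accordance with the rules and their tests. It is *accepting* if its root state is final and it satisfies the global constraint, with atoms interpreted modulo $E$. A TAG is a TABG with $E=\emptyset$ and no brother tests.

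Call an automaton *conjunctive* if its constraint is a conjunction of atoms. Call it *plain* if $E=\emptyset$ and it has no brother equality tests.

Let $\exp_k$ be the $k$-fold iterate of $x\mapsto2^x$, and put
$$G_0(x)=x^2,\qquad G_{k+1}(x)=G_k^{\,x+1}(x),$$
where superscripts on functions denote iteration. TOWER is time $\exp_{p(n)}(1)$ for elementary $p$. ACKERMANN is time $G_{p(n)}(p(n))$ for primitive recursive $p$. Hardness refers to elementary and primitive recursive reductions, respectively; see [9, §§2–3].

**Lemma 2.** *The language of a TABG is a union of languages of conjunctive TABG, computable in exponential time. Plainness is preserved.*

*Proof.* Enumerate the truth assignments to the atoms that satisfy the constraint. A false atom is witnessed by two distinct positions. Refine the states so that, for each false atom, a run places two marks, each exactly once, on distinct positions with the appropriate states. It suffices to record the marks at the current position and the marks below it.

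Impose each true atom on all pairs of copies of its states. For each false atom, impose the opposite comparison between the states carrying its first mark and those carrying its second. ∎

## 3. Two counting lemmas

Order $\mathbb N^d$ componentwise, and let $|v|$ be the sum of the entries of $v$. A sequence is *bad* if there are no $i<j$ with $v_i\le v_j$. The following bound is standard (compare [6]).

**Lemma 3.** *Let $x\ge2$ and $x_i=x^{2^i}$. If $v_0,\dots,v_{\ell-1}\in\mathbb N^d$ is bad and $|v_i|\le x_i$ for all $i$, then $\sum_i|v_i|\le G_d(x)$.*

*Proof.* A *$k$-slice* is a subset of $\mathbb N^d$ obtained by fixing $d-k$ coordinates. We maintain a list of slices covering $v_i,v_{i+1},\dots$, starting with $\mathbb N^d$. At step $i$, take a slice containing $v_i$, say a $k$-slice. Every later vector in it is smaller than $v_i$ in some free coordinate. We can therefore replace it by at most $|v_i|\le x_i$ slices of dimension $k-1$, or by none if $k=0$.

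If the list contains $m_j$ slices of dimension $j$ before step $i$, put $\Phi_i=G_d^{m_d}\circ\dots\circ G_0^{m_0}(x_i)$. We claim that $\Phi_{i+1}\le\Phi_i$. For $k=0$ the two are equal. For $k>0$, let $H=G_{k-1}^{m_{k-1}}\circ\dots\circ G_0^{m_0}$ and $m=m_0+\dots+m_{k-1}$. Since $H(x_i)\ge x_i+m$,
$$G_{k-1}^{x_i}(H(x_i^2))\le G_{k-1}^{x_i+m+1}(x_i)\le G_k(H(x_i)),$$
which proves the claim. Hence $\sum_i|v_i|\le x_\ell\le\Phi_\ell\le\Phi_0=G_d(x)$. ∎

Now consider a finite directed acyclic graph, possibly with parallel edges, in which every node is reachable from a root. Let $V$ be a set of nodes closed under taking parents.

- A *cover* of $V$ is a set $Z$ of nodes, containing the root, such that each node of $V$ has at most one edge leading to a node outside $Z$.
- A *fork* is a pair of distinct edges leaving the same node. Its *ends* are their targets, which may coincide.
- A *chain* is a path $c_0,\dots,c_k$ in which each of $c_1,\dots,c_k$ has only one incoming edge in the graph.

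**Lemma 4.** *Let $Z$ be a cover of $V$.*

*(a) For every set $X$ of nodes, at most $|X|+|Z|$ nodes of $V$ have all their children in $X$.*

*(b) $V$ can be partitioned into at most $2|Z|$ chains.*

*Proof.* For $y\in V$, let $\mathrm{next}(y)$ be its child outside $Z$, if it has one. Every node of $V\setminus Z$ is in the image of this partial map. So there is $V_0\subseteq V$ on which the map is defined and injective, with $|V\setminus V_0|\le|Z|$. At most $|X|$ nodes of $V_0$ have all their children in $X$. This proves (a).

Call a node of $V$ a *head* if it lies in $Z$ or has at least two incoming edges. A head outside $Z$ is $\mathrm{next}(y)$ for some $y\in V\setminus V_0$. Hence there are at most $2|Z|$ heads. Every other node of $V$ has a single incoming edge and is the next node of its parent. Starting one chain at each head gives (b). ∎

## 4. Upper bounds for TAG and TABG

Fix a conjunctive automaton of size $n$ with $d$ states and arities at most $a$, where $2\le a\le n$. Suppose its language is nonempty, and fix an accepting run $\rho$ with the fewest positions. We may assume that its term is not a constant.

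A *class* is an equivalence class of terms modulo $E$. The class and height of a position, or of a local run, are those of its term.

If both states of an equality atom occur in $\rho$, then all positions with either state have one common class. We call this class *rigid*. Let $e$ be the number of rigid classes. It is at most the number of equality atoms.

**Theorem 5.** *For an absolute constant $C$, the run $\rho$ has at most $G_{d+2}(Cn)$ positions. If the automaton is plain, it has at most $\exp_{C(e+1)}(n)$ positions.*

### 4.1 Classes, ports and packets

Let $\mathrm{ch}(t)$ be the set of classes of the nonconstant arguments of a term $t$.

**Lemma 6.** *(a) Equivalent terms have the same height and the same set $\mathrm{ch}$.*

*(b) Let $\varphi$ be an injection from a set $X$ of nonconstant classes to nonconstant classes. For $t$ with $\mathrm{ch}(t)\subseteq X$, obtain $\hat\varphi(t)$ by replacing each nonconstant argument, of class $c$, by a term of class $\varphi(c)$. Then $s=_Et$ if and only if $\hat\varphi(s)=_E\hat\varphi(t)$.*

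*Proof.* Consider one rewriting step. A step below the root preserves the classes of the arguments. A nontrivial step at the root of a nonconstant term turns $\sigma(l)$ into $\sigma(r)$, where $l$ and $r$ have height 1 and the same variables. On both sides, the nonconstant arguments are exactly the nonconstant values of these variables. Thus root steps, and hence all steps, preserve height, and (a) follows.

Changing these values according to $\varphi$ gives another instance of the same equation. This proves the forward implication in (b). For the converse, use $\varphi^{-1}$. ∎

We define the *ports* of a nonconstant class $c$.

- If the automaton is plain, then $c$ is a single term, and it has one port for each nonconstant argument position.
- Otherwise $c$ has one port for each element of $\mathrm{ch}(c)$. All arguments of that class belong to that port.

Write $c.\alpha$ for the class at port $\alpha$, and number the ports $1,2,\dots$ by nonincreasing height. Let $D$ be the graph whose nodes are the nonconstant classes occurring in $\rho$ and whose edges are the ports. Every position of class $c$ has at least one child at each port of $c$.

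Let $s\notin\mathrm{ch}(c)$ be a nonconstant class. In a local run of class $c$, replace all immediate subruns at port $\alpha$ by local runs of class $s$ with the same root states. The brother tests still hold, so the result is a local run. Its class depends only on $c$, $\alpha$ and $s$. This is clear in the plain case and follows from Lemma 6 otherwise. We denote this class by $c[\alpha\leftarrow s]$.

A *packet* is a nonempty set $P$ of positions of $\rho$ that have the same nonconstant class. Its vector $v(P)\in\mathbb N^d$ counts its positions by state. The children of $P$ at port $\alpha$ form a packet $P.\alpha$. We extend this notation to words of ports.

We always have $|P.\alpha|\le a|P|$. In the plain case $|P.\alpha|=|P|$, and this is the source of the gap between TOWER and ACKERMANN. Put
$$\Lambda(N)=N(N+1)^d\ \text{ in the plain case},\qquad \Lambda(N)=G_d(aN)\ \text{ otherwise}.$$
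Counting vectors in the first case, and using Lemma 3 in the second, gives the following fact.

> **(B)** Let $P_0,\dots,P_\ell$ be packets whose vectors form a bad sequence. Suppose that $|P_0|\le N$ and $|P_{r+1}|\le a|P_r|$, with $|P_{r+1}|=|P_r|$ in the plain case. Then $\sum_r|P_r|\le\Lambda(N)$.

### 4.2 Replacing a packet

Let $U\subseteq D$ be closed under parents and let $c\in D\setminus U$. Let $P$ be the set of positions of class $c$ all of whose proper ancestors have classes in $U$, and assume $P\ne\emptyset$.

Form $\rho'$ by replacing the subruns at $P$ by local runs with the same root states, all of one nonconstant class $s$. Call the proper ancestors of $P$ *upper*, and all other positions *lower*.

An *origin map* is a state-preserving injection from the positions of $\rho'$ to those of $\rho$. It is the identity outside the inserted runs, and it sends inserted positions to positions at or below $P$.

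**Lemma 7.** *Suppose that there is an origin map and that the following hold in $\rho'$.*

*(i) No lower position outside $P$ has class $s$.*

*(ii) For each class $t$, the origins of the lower positions of class $t$ all have one class, which is either $t$ or nonrigid.*

*Then $\rho'$ is an accepting run. Consequently the origin map is surjective.*

*Proof.* A position of $\rho$ is upper exactly when its class has a nonempty path to $c$ in $D$ with all nodes but the last in $U$. So being upper depends only on the class. Let $U'$ be the set of classes of upper positions in $\rho$.

Define $\varphi$ on $U'$, the children of $U'$, and $c$, by induction on height:
$$\varphi(c)=s,\qquad \varphi(u)=\hat\varphi(u)\ \text{ for }u\in U',\qquad \varphi(t)=t\ \text{ otherwise}.$$
We check along the induction that $\varphi$ is injective. The classes $\varphi(u)$ with $u\in U'$ have a proper subterm of class $s$. By (i), no lower position of $\rho'$ has such a subterm. The classes in the third case belong to lower positions outside $P$, so they also differ from $s$. The three cases therefore have disjoint images. Injectivity within the second case follows from Lemma 6(b) and the induction hypothesis.

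An upper position of class $u$ in $\rho$ has class $\varphi(u)$ in $\rho'$, and the classes of its nonconstant children are also transformed by $\varphi$. Hence its brother tests still hold. Moreover, two upper positions have equal classes in $\rho'$ exactly when they do in $\rho$, and no upper position has the class of a lower one.

Together with (ii), this shows that distinct positions of equal class in $\rho'$ have distinct origins of equal class. So all disequality atoms hold.

Now take an equality atom both of whose states occur in $\rho'$. The origins of all positions with these states lie in one rigid class $t$. If $t\in U'$, these positions are all upper and have class $\varphi(t)$. Otherwise they are all lower, and have class $t$ by (ii). So the atom holds.

The root state is unchanged, so $\rho'$ is accepting. Surjectivity follows from the minimality of $\rho$. ∎

### 4.3 A small cover gives few positions

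Put $g(x)=x+\Lambda(ax)$.

**Lemma 8.** *If $V\subseteq D$ is closed under parents and has a cover of size at most $z$, then at most $g^{2z}(1)$ positions have their class in $V$.*

*Proof.* Let $c_0,\dots,c_k$ be a chain, and let $P_i$ be the set of all positions of class $c_i$. Then $P_{i+1}=P_i.\alpha$ for some port $\alpha$.

Suppose that $v(P_i)\le v(P_j)$ for some $i<j$. Replace the subruns at $P_i$ by subruns taken from distinct positions of $P_j$ with the same states. Apply Lemma 7 with $U$ the set of proper ancestors of $c_i$, and with $s=c_j$. Condition (i) holds because all positions of class $c_j$ in $\rho$ lie below $P_i$. Condition (ii) holds because every lower position keeps the class of its origin. But the origin map misses $P_i$, a contradiction. So the vectors $v(P_i)$ form a bad sequence.

By Lemma 4, partition $V$ into at most $2z$ chains. Order them by nonincreasing height of their first nodes. The parents of a first node lie in earlier chains. If the earlier chains account for at most $x\ge1$ positions, then $|P_0|\le ax$ for the next chain. By (B), that chain adds at most $\Lambda(ax)$ positions. ∎

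### 4.4 There is a small cover

This is the main step.

**Lemma 9.** *Let $0\le h'<h\le\mathrm{height}(\rho)$, with no rigid class of height strictly between $h'$ and $h$. Suppose that at most $S$ positions have height at least $h$. Put*
$$K=\Lambda(aS),\qquad T=a^3S(aK+1)^{2d},\qquad M=21a^2T^2(2a)^K .$$
*Then $V=\{c\in D:\mathrm{height}(c)>h'\}$ has a cover of size at most $3M$.*

*Proof.* Let $U$ consist of the classes in $D$ of height at least $h$, and let $W=V\setminus U$. Take a maximal family of forks at nodes of $W$ whose sets of ends are pairwise disjoint, and let $m$ be its size. Their ends, the root and the children of $U$ form a cover $Z$ of $V$, with
$$|Z|\le2m+aS+1\le2m+T.$$
It suffices to show that $m<M$. Suppose that $m\ge M$.

**Step 1: a short route to each fork.** For $c\in W$, consider the positions of class $c$ whose parent has its class in $U$. If this set is nonempty, call it an *entry packet*. There are at most $aS$ entry packets, each of size at most $aS$.

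For each fork of the family, at a node $y$, choose an entry packet $P$ and a word of ports $w=\alpha_1\cdots\alpha_k$ such that $P.w$ has class $y$. All classes along this path lie in $W$. Say that a subset of $P.\alpha_1\cdots\alpha_j$ has *depth* $j$.

Start with $P_0=P$. Given $P_r$, follow the rest of $w$ from it. Take the last packet met, possibly $P_r$ itself, whose vector is at least $v(P_r)$. Let $k_r$ be its depth, and choose a subset $R_r$ of it with
$$v(R_r)=v(P_r).$$
If $k_r=k$, stop and put $\ell=r$. Otherwise put $P_{r+1}=R_r.\alpha_{k_r+1}$.

Since we always took the last suitable packet, the sequence $v(P_0),\dots,v(P_\ell)$ is bad. By (B), $\ell<K$ and $|R_\ell|\le K$. Call $R_\ell$ the *final packet* of the fork.

If the fork has ports $\alpha<\beta$, define its *type* to be
$$\bigl(P,\ \alpha,\ \beta,\ v(R_\ell.\alpha),\ v(R_\ell.\beta)\bigr).$$
There are at most $T$ types, so some $\nu\ge m/T$ forks have the same type. From now on $P,\alpha,\beta$ refer to that type. Let $y_1,\dots,y_\nu$ be the nodes of these forks and $w_1,\dots,w_\nu$ their words. The nodes are distinct, and hence so are the words. Note that $|Z|\le3T\nu$.

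**Step 2: most recombinations are new.** For $i\ne j$ and $\gamma\in\{\alpha,\beta\}$, call $(i,j,\gamma)$ *blocked* if $y_j.\gamma\in\mathrm{ch}(y_i)$, or else if $y_i[\gamma\leftarrow y_j.\gamma]\in D$.

Since the forks have disjoint ends, at most $2a\nu$ triples are blocked for the first reason.

Suppose that $t=y_i[\gamma\leftarrow y_j.\gamma]$ belongs to $D$. It has the child $y_j.1$ if $\gamma=1$, and the child $y_i.1$ otherwise. So its height exceeds $h'$, and $t\in V$. All its children lie in $X=\bigcup_i\mathrm{ch}(y_i)$, which has size at most $a\nu$. By Lemma 4(a), there are at most $a\nu+3T\nu$ such classes $t$.

Each such $t$ arises from at most $2a^2$ triples, because its children include an end of fork $i$ and an end of fork $j$. The number of blocked triples is therefore at most
$$2a\nu+2a^2(a\nu+3T\nu)\le10a^2T\nu .$$

Join $i$ and $j$ whenever they occur together in a blocked triple. By Turán's theorem, a graph with $\nu$ vertices and average degree $\delta$ has an independent set of size at least $\nu/(\delta+1)$. We obtain an independent set $I$ with
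$$|I|\ge\frac{\nu}{21a^2T}\ge(2a)^K.$$

**Step 3: finding an unused packet.** Given a set of at least two words of ports, let $u$ be its longest common prefix. Pass to a largest subset in which all words continue $u$ by the same letter. This keeps at least a fraction $1/(2a)$ of the words. It also discards some word, whose longest common prefix with every remaining word is $u$.

Apply this operation $K$ times to $\{w_i:i\in I\}$. We obtain $i\in I$ and $K$ distinct proper prefixes of $w_i$, each of which is the longest common prefix of $w_i$ and some $w_j$ with $j\in I\setminus\{i\}$.

Let $P_r,R_r,k_r$, for $0\le r\le\ell$, now denote the route of fork $i$. Since $\ell<K$, one of these prefixes $u$ satisfies
$$|u|\notin\{k_0,\dots,k_\ell\}.$$
Fix the corresponding $j$. Choose $\gamma\in\{\alpha,\beta\}$ so that $w_j\gamma$ diverges from $w_i$ immediately after $u$. If $w_j\ne u$, either choice works. If $w_j=u$, at least one does.

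Let $R$ be the final packet of fork $j$, and put $L=R.\gamma$. Then $L\subseteq P.w_j\gamma$. Since the two forks have the same type, $v(L)=v(R_\ell.\gamma)$.

**Step 4: a smaller run.** Take the subruns at $R_\ell$. Replace their immediate subruns at port $\gamma$ by the subruns at $L$, using a state-preserving bijection. This gives a family of local runs with root vector $v(R_\ell)=v(P_\ell)$ and class
$$s_\ell=y_i[\gamma\leftarrow y_j.\gamma]\notin D.$$

For $r=\ell-1,\dots,0$, take the subruns at $R_r$ and replace their immediate subruns at $P_{r+1}$ by the family just built. This is allowed because $s_{r+1}\notin D$. The result has root vector $v(P_r)$ and a single class $s_r$. As $s_{r+1}\in\mathrm{ch}(s_r)$, we have $s_r\notin D$, and the classes $s_0,\dots,s_\ell$ have distinct heights.

Insert the last family at $P$ to obtain $\rho'$. Let the origin of each inserted position be the position from which it was copied.

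We check that no origin is used twice. Every nonconstant position at or below $P$ has a unique *address*: the word of ports leading to it from $P$. The copied material consists of:

- the packets $R_r$, whose addresses are the prefixes of $w_i$ of lengths $k_r$, together with their constant children;
- the whole subruns at the unreplaced ports of $R_r$, whose addresses diverge from $w_i$ after exactly $k_r$ letters (for $r=\ell$, they properly extend $w_i$);
- the whole subruns at $L$, whose addresses diverge from $w_i$ after exactly $|u|$ letters.

These parts are pairwise disjoint, and none of them meets the nonempty packet $P.u$.

The copies of $R_r$ have the new class $s_r$. Their origins lie in one class of $W$, which is not rigid. Every other lower position keeps the class of its origin. So Lemma 7 applies with $s=s_0$. But the origin map misses $P.u$, a contradiction. ∎

### 4.5 Proof of Theorem 5

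List the height of $\rho$, the heights of the rigid classes, and 0 in decreasing order, without repetitions. This gives at most $e+1$ consecutive pairs $h>h'$. There is one position of maximal height.

Suppose that at most $S$ positions have height at least $h$. By Lemmas 8 and 9, at most $g^{6M}(1)$ positions have height greater than $h'$. Every position of height $h'$ is a child of one of these. So the number of positions of height at least $h'$ is at most
$$S'=(a+1)\,g^{6M}(1).$$

In the plain case, $M$ is bounded by a fixed elementary function of $S+n$, and $g(x)\le(ax+1)^{d+2}$. Thus $g^{6M}(1)$ is at most doubly exponential in a polynomial of $M+n$. Hence $S'+n\le\exp_{C'}(S+n)$ for an absolute constant $C'$. Iterating at most $e+1$ times gives the second bound.

In general, $K\le G_{d+1}^{O(1)}(S+n)$, and $M$ is elementary in $K+S+n$. In the nonplain case $g(x)\le G_d^3(x)$ for $x\ge a^2$, so
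$$g^{6M}(1)\le G_d^{18M}(a^2)\le G_{d+1}(18M).$$
Since $G_{d+1}(x)\ge2^x$ for $x\ge2$, in both cases $S'+n\le G_{d+1}^{C'}(S+n)$ for an absolute constant $C'$. At most $n+1$ iterations give the bound $G_{d+2}(Cn)$. ∎

Equivalence modulo $E$ preserves height, so it can be decided by exhaustive search in elementary time. Enumerating runs up to the bounds of Theorem 5, after applying Lemma 2 when needed, proves all upper bounds in parts 1 and 2 of Theorem 1.

## 5. TABG are ACKERMANN-hard

In this section and the next, the signature contains a constant $\#$. There are two states $\top$ and $\kappa$, with rules $\top\to f(\top,\dots,\top)$ and $\kappa\to f(\top,\dots,\top)$ for every symbol $f$. The only disequality atom is $\kappa\not\approx\kappa$.

A *reset machine* has finitely many locations and counters over $\mathbb N$. An instruction $\delta=(\ell,\mathit{op},\ell')$ increments a counter, decrements a positive counter, or resets a counter to zero. Deciding whether a location $\ell_f$ is reachable from $\ell_0$ with all counters initially zero is ACKERMANN-hard. This is coverability for reset Petri nets [10].

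A path of instructions from $\ell_0$ is executable exactly when it has a *matching*: an injection that assigns to each decrement an earlier increment of the same counter, with no reset of that counter between them.

Take the locations and counters as further states, with $\ell_f$ final. Make each instruction a ternary symbol. Add the rule $\ell_0\to\#$ and, for each $\delta=(\ell,\mathit{op},\ell')$, these rules:

| Rule | Condition |
|---|---|
| $\ell'\to\delta(\ell,c,\top)$, with test $1\approx2$ | $\mathit{op}$ decrements $c$ |
| $\ell'\to\delta(\ell,\top,\top)$ | $\mathit{op}$ is not a decrement |
| $c\to\delta(c,\top,\top)$ | $\mathit{op}$ does not reset $c$ |
| $c\to\delta(\top,\top,\kappa)$ | $\mathit{op}$ increments $c$ |

The global constraint is $\kappa\not\approx\kappa$.

In an accepting run, the leftmost branch consists of terms $t_0=\#$ and $t_j=\delta_j(t_{j-1},t'_j,u_j)$, where $\delta_1\cdots\delta_m$ is a path from $\ell_0$ to $\ell_f$. If $\delta_j$ decrements $c$, then $t'_j$ is a copy of $t_{j-1}$ in state $c$.

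The state $c$ travels down the leftmost branch of this copy. It cannot cross a reset of $c$ or reach $\#$. So it stops at an increment $\delta_i$ of $c$ and gives state $\kappa$ to a copy of $u_i$. The key prevents two decrements from choosing the same $i$. Thus the path has a matching.

Conversely, given a path with a matching, take $t'_j=t_{j-1}$ and pairwise distinct terms $u_j$. Let each decrement stop at its matched increment. The resulting run is accepting. This completes part 1 of Theorem 1.

## 6. TAG are TOWER-hard

Put $B_0=1$ and $B_{j+1}=2^{B_j}$. The following problem is TOWER-hard [9, §2.3]: given a Minsky machine and $n$ in unary, does the machine halt from zero counters while keeping every counter at most $B_n$?

We first simulate the machine exactly, assuming a prescribed supply of tokens. We then use global equalities to force at least that supply. Extra tokens will never help a run.

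### 6.1 Monotone programs

A *program* is a finite set of Horn clauses over $\mathbb N$,
$$P(\bar s)\Leftarrow P_1(\bar s_1),\dots,P_m(\bar s_m).$$
Each argument is a sum of variables, with the empty sum written 0. Each variable of a clause occurs exactly once in the head and at most once in each body atom. Bodies may use a built-in predicate $\mathrm{One}(x)$, which holds exactly when $x\le1$.

If $P(v)$ is derivable and $v'\le v$, then $P(v')$ is derivable. Indeed, we can lower the head arguments by lowering variables, and then use induction on the derivation.

**Lemma 10.** *From a machine and $n$, one can construct in polynomial time a program, a predicate $P$, and a vector $v$ with entries among the symbols $0,B_0,\dots,B_n$, such that $P(v)$ is derivable exactly when the machine halts with counters bounded by $B_n$.*

*Proof.* Define vectors $H_0=()$ and $H_{j+1}=(B_j,B_j,1,H_j)$. Below, $h$ is a tuple of variables of the appropriate length, and barred letters are separate variables. Put $\mathrm{Le}_0=\mathrm{One}$. For $j<n$, take the clauses
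$$\begin{aligned}
\mathrm{Le}_{j+1}(x;b,b',u,h)&\Leftarrow \mathrm{Pow}_j(x,0,b,b',u;h),\\
\mathrm{Pow}_j(x,c,\bar c,b,u;h)&\Leftarrow \mathrm{One}(x),\\
\mathrm{Pow}_j(x+x',c,\bar c,y+\bar y,u;h)&\Leftarrow \mathrm{Le}_j(c+\bar y+u;h),\\
&\qquad\mathrm{Pow}_j(x,y,\bar y,c+\bar c,u;h),\\
&\qquad\mathrm{Pow}_j(x',y,\bar y,c+\bar c,u;h).
\end{aligned}$$

We claim that
$$\mathrm{Le}_j(x;H_j)\text{ is derivable}\iff x\le B_j.\tag{1}$$
This holds for $j=0$. Assume it for $j$, and consider $\mathrm{Pow}_j(x,c,\bar c,B_j,1;H_j)$ with $c+\bar c=B_j$. In the third clause we have $y+\bar y=B_j$, so the recursive calls have the same form. The test says $c+\bar y+1\le B_j$, that is, $\bar y<\bar c$. By induction on $\bar c$, the atom is derivable exactly when $x\le2^{\bar c}$. Taking $\bar c=B_j$ proves (1) for $j+1$.

Represent each machine counter by a pair $(c,\bar c)$ with $c+\bar c=B_n$. Each location $\ell$ has a predicate $\mathrm{Run}_\ell$. Its arguments are these pairs, followed by arguments with values $B_n$, $1$ and $H_n$. We display only the affected counter; the others are passed on unchanged.

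A zero test from $\ell$ to $\ell'$ becomes
$$\mathrm{Run}_\ell(0,\bar c,b,u;h)\Leftarrow\mathrm{Run}_{\ell'}(0,\bar c,b,u;h).$$
An increment becomes
$$\begin{aligned}
\mathrm{Run}_\ell(c,\bar c,y+z+\bar y,u;h)\Leftarrow{}&\mathrm{Le}_n(c+\bar y+u;h),\ \mathrm{Le}_n(y+\bar c;h),\ \mathrm{One}(z),\\
&\mathrm{Run}_{\ell'}(y+z,\bar y,c+\bar c,u;h).
\end{aligned}$$
Here $y+z+\bar y=B_n$. By (1), the three tests say $y+z\ge c+1$, $y\le c$ and $z\le1$. They force $y+z=c+1$, and are satisfiable exactly when $c<B_n$.

A decrement is the same clause with the two components of the counter exchanged in both Run atoms. The halting location has a clause with distinct variables as arguments and an empty body. Let $P(v)$ describe the initial configuration. ∎

### 6.2 Programs as families of runs

For each predicate $R$ of arity $r$, introduce states $R^0,\dots,R^r$, with $\mathrm{One}^0=\top$ and $\mathrm{One}^1=\kappa$. A clause $\gamma$ with head predicate $R$ and body predicates $R_1,\dots,R_m$ becomes an $m$-ary symbol. It has the following rules.

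- There is one control rule $R^0\to\gamma(R_1^0,\dots,R_m^0)$.
- Each variable $x$ gives a rule $R^i\to\gamma(q_1,\dots,q_m)$, where $i$ is the head argument containing $x$. Here $q_j=R_j^{i'}$ if $x$ occurs in argument $i'$ of the $j$-th body atom, and $q_j=\top$ if $x$ does not occur in that atom.

An *$R(w)$-family* is a family of local runs on one term. One run has root state $R^0$, and $w_i$ runs have root state $R^i$ for each $i\ge1$. No position may receive state $\kappa$ in two of the runs.

**Lemma 11.** *An $R(w)$-family exists exactly when $R(w)$ is derivable. In that case, one can be chosen so that $\kappa$ occurs only at certain pairwise incomparable positions, called slots, whose subterms can be chosen arbitrarily.*

*Proof.* For One, the claim is immediate, with the root as the slot.

Suppose that a family exists for another predicate $R$. The control run forces the root symbol to be a clause with head $R$. Give each variable the number of runs that use its rule at the root. If several variables give the same rule, assign those runs to one of them. Restricting to the $j$-th child, and discarding the noncontrol runs in state $\top$, gives a family for the $j$-th body atom. Induction on the term yields a derivation.

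Conversely, use a derivation tree as the term, with slots at its One-leaves. At each node, distribute the runs among the rules according to the values of the variables. ∎

### 6.3 Forcing the supply of tokens

Take $P$ and $v$ from Lemma 10, and the rules of Section 6.2. For $j<n$, add states $c_j$ and $p_j$. For each state $q$ among $c_j$, $p_j$ and $P^i$, add an *entry copy* $\hat q$, which has a rule $\hat q\to f(\bar q)$ for every rule $q\to f(\bar q)$.

For $0\le j\le n$, let $L_j$ be the list of all $\hat P^i$ with $i\ge1$ and $v_i=B_j$, followed by $\hat p_j$ if $j<n$. With new symbols and a final state $q_f$, add the rules
$$\begin{aligned}
q_f&\to\mathrm{root}(L_0,\hat c_0,\dots,\hat c_{n-1},\hat P^0),\\
c_j&\to f(c_j,c_j,\top)\ \mid\ \mathrm{leaf}_j(L_{j+1}),\\
p_j&\to f(p_j,p_j,\top)\ \mid\ f(\top,\top,\kappa).
\end{aligned}$$
The global constraint is
$$\kappa\not\approx\kappa\ \wedge\ \bigwedge_{j<n}\hat c_j\approx\hat p_j\ \wedge\ \bigwedge_{i\ge1}\hat P^0\approx\hat P^i .$$
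This TAG has polynomial size.

**Soundness.** Consider an accepting run. We show that the list $L_j$ is used at least $B_j$ times. This is clear for $j=0$.

Assume it for some $j<n$. The state $\hat c_j$ occurs once, on a term $g_j$. Its run describes a binary tree of $f$-nodes ending in $\mathrm{leaf}_j$-nodes. There are at least $B_j$ runs from $\hat p_j$ on copies of $g_j$.

Along any branch of the binary tree, each of these runs must use the rule containing $\kappa$, because it cannot read $\mathrm{leaf}_j$. By the key, no two do so at the same node. So every branch has at least $B_j$ nodes labelled $f$, and there are at least $2^{B_j}=B_{j+1}$ leaves. Each leaf uses $L_{j+1}$, which completes the induction.

Hence each $\hat P^i$ occurs at least $v_i$ times, always on the same term as $\hat P^0$. By the key, these subruns give a $P(w)$-family for some $w\ge v$. Lemma 11 and downward closure show that $P(v)$ is derivable.

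**Completeness.** Suppose that $P(v)$ is derivable, and take a $P(v)$-family on a term $t$ with slots. For $j=n-1,\dots,0$, let $g_j$ be the complete binary tree with $B_j$ levels of $f$-nodes, each with a new slot as its third argument. At its leaves, and under the root symbol, put $t$ for each state $\hat P^i$ and $g_k$ for each state $\hat c_k$ or $\hat p_k$. Fill the slots of $t$ and all the new slots with pairwise distinct terms.

Each list $L_j$ is then used exactly $B_j$ times. Number the runs from $\hat p_j$, and let the $i$-th use the $\kappa$-rule throughout level $i$. On the copies of $t$ in states $\hat P^i$, use the chosen family. Each slot term receives state $\kappa$ at most once in the whole run, so the run is accepting.

This completes part 2 of Theorem 1.

## 7. TAGED are NEXPTIME-complete

### 7.1 Upper bound

Without keys, it suffices to record the set of states of each distinct subterm; compare [7, 11]. The argument below is related to Charatonik's small-witness theorem for automata on DAGs [4]. We give a direct proof from Lemma 4 that also handles global equalities and brother tests. As before, there are $d$ states and arities are at most $a$.

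A *certificate* is a set of numbered nodes with a distinguished root. Each node $x$ has a symbol, a list of arguments with smaller numbers, and a label $\lambda(x)\subseteq Q$. We require the following.

1. No two nodes have the same symbol and argument list.
2. If $x=f(x_1,\dots,x_m)$ and $q\in\lambda(x)$, there is a rule $q\to f(q_1,\dots,q_m)$ with $q_i\in\lambda(x_i)$ whose brother tests hold for $x_1,\dots,x_m$.
3. The label of the root contains a final state.
4. For each atom $q\not\approx q'$, no label contains both states.
5. For each atom $q\approx q'$, if $q\in\lambda(x)$ and $q'\in\lambda(y)$, then $x=y$.

An accepting run gives a certificate on its distinct subterms; condition 4 uses $q\ne q'$. Conversely, by condition 1, distinct nodes unfold to distinct terms. Choosing rules top-down therefore gives an accepting run.

Choose a certificate with the fewest nodes and, subject to this, the least sum of all argument numbers. All its nodes are reachable from the root. View it as a graph with one edge from each node to each of its distinct arguments.

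Take a maximal family of $m$ forks with disjoint ends. Their ends and the root form a cover $Z$ with $|Z|\le2m+1$. Select $\nu\ge m/2^d$ of these forks, at nodes $y_i$ with ends $x_i,z_i$, so that all the $x_i$ have the same label.

Whenever $x_j<x_i$, try replacing $x_i$ by $x_j$ throughout the argument list of $y_i$. By minimality, this must fail. It can fail only if $x_j$ is already an argument of $y_i$, or if the resulting symbol and list belong to another node.

The first reason accounts for at most $a\nu$ pairs. In the second case, all children of the other node lie among the at most $a\nu$ children of $y_1,\dots,y_\nu$. They include $x_j$ and $z_i$, so that node accounts for at most $a^2$ pairs. Lemma 4(a) gives
$$\binom\nu2\le a\nu+a^2\bigl(a\nu+2^{d+1}\nu+1\bigr).$$
Hence $\nu=O(a^32^d)$ and $|Z|=O(a^34^d)$.

Suppose that a chain contains nodes $c_i,c_j$ with $i<j$ and equal labels. Delete $c_i,\dots,c_{j-1}$ and use $c_j$ in place of $c_i$. No surviving node previously had $c_j$ as an argument, so conditions 1–5 are preserved. This contradicts minimality.

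Thus every chain has at most $2^d$ nodes. By Lemma 4(b), the certificate has $O(a^38^d)$ nodes. It can be guessed and checked in exponential time.

### 7.2 Lower bound

We use the NEXPTIME-complete torus tiling problem (see [3, §6.1]). The input is a tile set $\Theta$, relations $H,V\subseteq\Theta^2$, a tile $\theta_0$, and $n$ in unary. The question is whether $(\mathbb Z/2^n)^2$ has a tiling that respects $H$ horizontally and $V$ vertically, with $\theta_0$ at the origin. A prescribed initial row segment can be forced from the origin by extra copies of tiles.

Let $\langle x,y,\theta\rangle$ be the unary term that spells the $2n$ bits of $x$ and $y$ and ends in the constant $\theta$. Let $t^*$ be the complete binary tree of depth $2n$, with addresses $(x,y)$ read least significant bit first. At address $(x,y)$, place a symbol with the $3|\Theta|$ arguments
$$\langle x,y,\theta\rangle,\quad\langle x+1,y,\theta\rangle,\quad\langle x,y+1,\theta\rangle\qquad(\theta\in\Theta).$$

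The set $\{t^*\}$ is the intersection of the languages of polynomially many ordinary tree automata of polynomial size. One checks the shape and the final constants. For each argument and each bit position, another checks that bit at every address. It needs to remember only the depth, a carry and the expected bit.

One further automaton chooses, at each address, tiles $\theta,\theta',\theta''$ for the three listed cells. It requires $(\theta,\theta')\in H$ and $(\theta,\theta'')\in V$, and also $\theta=\theta_0$ at the origin. It gives state *yes* to the three arguments naming these choices and state *no* to all the others. Below these arguments it uses a neutral state.

Put all these automata, with disjoint state sets, under one new root symbol. Give them initial states that occur nowhere else, and link these states by equality atoms. Every argument of the root must then be $t^*$. Add the single disequality $\mathit{yes}\not\approx\mathit{no}$. It holds exactly when all choices made for the same cell agree. So the TAGED is nonempty exactly when a tiling exists.

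This completes the proof of Theorem 1. ∎

## 8. Consequences

**Counting constraints.** Parts 1 and 2 remain completeness results with the natural linear constraints of [1]. These compare a constant with a nonnegative combination of the numbers $|q|$ of occurrences of states, or of the numbers $\|q\|$ of classes reaching them.

If $k$ is the largest constant, only the counts truncated at $k+1$ matter, and we enumerate these. Bounds on $|q|$ can be checked in the states. To impose $\|q\|\le j$, split $q$ into $j$ copies $q_i$ with $q_i\approx q_i$. To impose $\|q\|\ge j$, mark $j$ distinct $q$-positions and require their terms to be pairwise inequivalent, as in Lemma 2. This reduction is elementary and preserves plainness.

**Unranked trees.** Nonemptiness of hedge automata with global constraints is TOWER-complete. They include TAG, and they reduce to TAG in polynomial time [1, §6].

**Logic.** Satisfiability of the logic $\exists\mathrm{MSO}[+1,\approx,\not\approx]$ of [1, §7] on ranked trees is TOWER-complete. Thus it has the same complexity as MSO without subtree comparisons, from which hardness is inherited [9, §3.1].

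For the upper bound, enumerate the truth values of the comparison atoms, and witness the false ones by positive atoms on new singleton variables. The translation in [1, §7] then produces a conjunctive TAG whose size is a tower of exponentials of polynomial height. An atom $X\approx Y$ with both sets nonempty forces all of $X\cup Y$ to carry one term, so it contributes at most one rigid class. Hence $e$ is at most linear in the size of the formula, and Theorem 5 adds only linearly many exponentials.
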